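\documentclass[12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sma}{\wedge}
\newcommand{\TR}{\textnormal{TR}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Res}{\mathsf{R}}

\begin{document}

\begin{frontmatter}

\title{The integral $\TR$--groups of $\bZ$ in degree $q-\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the abelian groups $\TR^n_{q-\lambda}(\bZ;p)$ for every prime $p$ and every finite complex $S^1$-representation $\lambda$. In odd degrees, where the order and the number of generators were known, the $p$-primary part is the cokernel of an explicit matrix of residues. For $\lambda=0$ we list the cyclic summands in all degrees and at all primes, solving a problem of Angeltveit, Gerhardt and Hesselholt. We also determine the groups $K_{2i}(\bZ[x]/(x^e),(x))$ by such matrices, and give the $2$-primary part in closed form for the dual numbers.
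\end{abstract}

\end{frontmatter}

\section{Introduction}

The cyclotomic trace \cite{BHM} turns many questions about algebraic $K$-theory into questions about the fixed points of the topological Hochschild spectrum $T(A)$. For truncated polynomial algebras, Hesselholt and Madsen \cite{HM} showed that the groups one needs are
\[ \TR^n_{q-\lambda}(A)=[S^q\sma S^1/C_{p^{n-1}+},\,T(A)\sma S^\lambda]_{S^1}, \]
where $\lambda$ is a finite complex $S^1$-representation and the prime $p$ is left implicit. This paper is about the case $A=\bZ$.

The main theorem of Angeltveit and Gerhardt \cite[Theorem 1.4]{AG} gives the lengths of these groups with $\bZ/p$-coefficients. Angeltveit, Gerhardt and Hesselholt \cite{AGH} deduced that the integral groups are free abelian for $q$ even and finite for $q$ odd, and found the ranks and orders. They left the structure of the finite groups as an open problem, even for $\lambda=0$, where Hesselholt \cite{He} had treated low degrees at $p=2$. For the same reason they obtained the order $(ei)!(i!)^{e-2}$ of $K_{2i}(\bZ[x]/(x^e),(x))$, but its structure only for small $i$ and $e$.

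Riggenbach \cite{Ri} later expressed these $K$-groups through prismatic cohomology and extended the order formula to rings of integers. The representation-graded theory of perfectoid and quasiregular semiperfectoid rings has been worked out by Sulyma \cite{Su} and Zhang \cite{Zh}. To our knowledge the extension problem for $\bZ$ has remained open. We solve it here.

We need some notation to state the results. Let $\nu$ be the $p$-adic valuation, let $d_s(\lambda)=\dim_\bC\lambda^{C_{p^s}}$, and let $\lambda'$ be $\lambda^{C_p}$ regarded as an $S^1$-representation. Put $\TR^0=0$. If $i\leq d_0(\lambda)$, the restriction map
\begin{equation}\label{eq:R}
R:\TR^n_{2i-1-\lambda}(\bZ)\to\TR^{n-1}_{2i-1-\lambda'}(\bZ)
\end{equation}
is an isomorphism \cite[\S 2]{AGH}. We may therefore assume $i>d_0(\lambda)$. Then the integers
\[ k_s=i-d_{s-1}(\lambda),\qquad 1\leq s\leq n, \]
are positive, and we set $\kappa=\sum_{s=1}^n k_sp^{s-1}$. After inverting $p$, the group $\TR^n_{2i-1-\lambda}(\bZ)$ becomes $\bigoplus_s\bZ/k_s$ \cite[\S 2]{AGH}. The following is known about its $p$-primary part.

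\begin{theorem}[{\cite{AG}; \cite[Theorems B and 2.3]{AGH}}]\label{thm:known}
For $i>d_0(\lambda)$ the group $\TR^n_{2i-1-\lambda}(\bZ)_{(p)}$ has order $\prod_{s=1}^n p^{s-1+\nu(k_s)}$. It has $n$ cyclic summands if $p^n\mid\kappa$, and $n-1$ otherwise. The Verschiebung $V:\TR^{n-1}_{q-\lambda}(\bZ)\to\TR^n_{q-\lambda}(\bZ)$ is injective for all $q$.
\end{theorem}

For a sequence $m=(m_1,\ldots,m_N)$ of positive integers, define the lattice
\[ W(m)=\Big\{c\in\bZ_p^N \;\Big|\; \begin{array}{l}\text{there is an $f\in\bZ_p[u]$ with}\\ f\equiv c_s \bmod (u^{p^{s-1}}-p)^{m_s}\text{ for all $s$}\end{array}\Big\}. \]
For $J\subset\{1,\ldots,N\}$, let $m^J$ be obtained from $m$ by adding $1$ to the entries indexed by $J$. Put
\[ r(j)=1+p+\dots+p^{j-1},\qquad D(m)=\sum_s m_sp^{s-1}. \]
For $j\geq1$ and $D\in\bZ$, let $a_j(D)$ be the unique integer with
\[ r(j)\leq a_j(D)<r(j+1),\qquad a_j(D)\equiv D \pmod{p^j}. \]
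Finally, let $\Res(m)$ be the $N\times N$ rational matrix whose $(j,s)$-entry is the sum of the residues of
\[ \frac{u^{a_j(D(m))-1}\,du}{\prod_{t=1}^N(u^{p^{t-1}}-p)^{m_t}} \]
at the roots of $u^{p^{s-1}}-p$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p$ be any prime, let $\lambda$ be a finite complex $S^1$-representation, and let $i>d_0(\lambda)$. Choose $N\geq n$ with $p^N>\kappa$. Let $m=(k_1,\ldots,k_n,1,\ldots,1)$ have length $N$, and let $J=\{1,\ldots,n\}$. Then
\[ \TR^n_{2i-1-\lambda}(\bZ)_{(p)}\cong W(m)/W(m^J). \]
This group is the cokernel of the matrix $\Res(m)\Res(m^J)^{-1}$, which has entries in $\bZ_p$.
\end{theorem}

One can always take $N=n+\lceil\log_pi\rceil$. In the integer-graded case we find all the elementary divisors.

\begin{theorem}\label{thm:integer}
Let $i,n\geq1$ and $v=\nu(i)$. Then $\TR^n_{2i-1}(\bZ)_{(p)}$ is isomorphic to
\begin{enumerate}
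\item $\displaystyle\bZ/p^{v-n+1}\oplus\bigoplus_{2\leq s\leq n}\bZ/p^{v+s}$, if $v\geq n$;
\item $\displaystyle\bigoplus_{1\leq s\leq n,\ s\neq n-v}\bZ/p^{v+s}$, if $v<n$ and either $p$ is odd or $v=0$;
\item $\displaystyle\bZ/2^{v+2}\oplus\bigoplus_{2\leq s\leq n,\ s\neq n-v+1}\bZ/2^{v+s}$, if $p=2$ and $1\leq v<n$.
\end{enumerate}
\end{theorem}

At odd primes there is also a closed formula for a large class of representations. It includes every case in which no $k_s$ is divisible by $p$.

\begin{theorem}\label{thm:generic}
Let $p$ be odd, let $i>d_0(\lambda)$, and suppose that $p\nmid k_1$. Suppose also that
\[ r(s-1)\leq(\kappa\bmod p^{s-1})<p^{s-1}-r(s-1) \]
for every $s$ with $p\mid k_s$. Then
\[ \TR^n_{2i-1-\lambda}(\bZ)_{(p)}\cong\bigoplus_{s=2}^n\bZ/p^{\,n+1-s+\nu(k_s)}. \]
\end{theorem}

For the remaining $\lambda$ we have the matrix of Theorem \ref{thm:main}, but no closed list of elementary divisors. Example \ref{ex:digits} shows that such a list cannot depend only on the valuations of the $k_s$ and of the partial sums of $\kappa$. We do not treat virtual representations.

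Theorem \ref{thm:K} gives the corresponding description of $K_{2i}(\bZ[x]/(x^e),(x))$ for all $i$ and $e$. Corollary \ref{cor:dual} lists the $2$-primary summands when $e=2$.

The proofs use a two-term complex over a cyclotomic power series ring. It is modelled on the $q$-de Rham description of prismatic cohomology due to Bhatt and Lurie \cite[Theorem 3.8.3]{BL} at odd primes; see also \cite{Li}, and \cite{DR} for a topological counterpart. We compare it with $\TR$ by a direct argument that includes $p=2$, and we analyze it modulo $p$ with a basis due to Sen \cite{Se}. Antieau, Krause and Nikolaus \cite{AKN} earlier used prismatic methods to reduce the $K$-groups of $\bZ/p^n$ to elementary divisors of matrices.

\subsection{Organization}
In \S\ref{s:complex} we introduce the complex and compute it rationally and modulo $p$. In \S\ref{s:lattices} we express its cohomology through the lattices $W(m)$. In \S\ref{s:tate} we map $W(m)$ to the homotopy of a Tate spectrum and prove Theorem \ref{thm:main}. Theorem \ref{thm:integer} is proved in \S\ref{s:integer} and Theorem \ref{thm:generic} in \S\ref{s:lambda}. The applications to $K$-theory are in \S\ref{s:K}.

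\section{The cyclotomic complex}\label{s:complex}

Let $w=1+p$ if $p$ is odd and $w=5$ if $p=2$. The ring $\bZ_p[[z-1]]$ has commuting endomorphisms $\varphi(z)=z^p$ and $\gamma(z)=z^w$. The torsion subgroup $\Delta\subset\bZ_p^\times$ acts on it by $z\mapsto z^a$. From now on $A$ denotes the ring of $\Delta$-invariants,
\[ A=\bZ_p[[y]],\qquad y=\sum_{a\in\Delta}(z^a-1). \]
Define
\[ E_s=\varphi^{s-1}(y+p),\qquad I_s=E_1\cdots E_s,\qquad \omega=\begin{cases}y&\text{if $p$ is odd,}\\ y(y+4)&\text{if $p=2$.}\end{cases} \]

We write $\sim$ for equality up to a unit. If $p$ is odd, then $E_1$ vanishes at the primitive $p$'th roots of unity and equals $p$ at $z=1$. Hence $E_s\sim\Phi_{p^s}(z)$. Since $y$ is $\Delta$-invariant and vanishes at $z=1$, it follows that $y\sim(z-1)^{p-1}$. If $p=2$, then $E_s=z^{2^{s-1}}+z^{-2^{s-1}}$ and $\omega=(z-z^{-1})^2$.

In both cases $E_s\equiv y^{p^{s-1}}$ modulo $p$. The quotient $\cO_s=A/E_s$ is the ring of integers of a totally ramified cyclic extension of $\bQ_p$ of degree $p^{s-1}$. The element $y$ is a uniformizer and $\gamma$ generates the Galois group.

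\begin{lemma}\label{lem:gamma}
For $a\geq1$ we have $\gamma^a(y)-y\sim\omega I_{\nu(a)+1}$. Hence $\nabla=\omega^{-1}(\gamma-1)$ is an operator on $A$. It satisfies $\nabla E_s\in I_sA$. Moreover $\gamma(E_s)\equiv wE_s$ modulo $E_s^2$.
\end{lemma}

\begin{proof}
Let $j=\nu(a)$. Suppose $p$ is odd, and put $x=z-1$. Then
\[ \gamma^a(x)-x\sim z^{p^{j+1}}-1\sim xI_{j+1}. \]
Write $y=\epsilon x^{p-1}$ with $\epsilon$ a unit. Since $\gamma^a(\epsilon)\equiv\epsilon$ modulo $xI_{j+1}$ and $p-1$ is a unit, we get $\gamma^a(y)/y-1\sim I_{j+1}$. If $p=2$, put $b=w^a$. Then
\[ \gamma^a(y)-y=(z^{(b+1)/2}-z^{-(b+1)/2})(z^{(b-1)/2}-z^{-(b-1)/2}). \]
The two factors are unit multiples of $z-z^{-1}$ and $(z-z^{-1})I_{j+1}$.

Next, $\omega E_1$ divides $\varphi(\omega)$, so $\omega I_{s-1}$ divides $\varphi^{s-1}(\omega)$. As $(\gamma-1)E_s\sim\varphi^{s-1}(\omega)E_s$, we get $\nabla E_s\in I_sA$.

Finally, the zeros of $E_1$ are simple, and $z\mapsto z^w$ fixes them with derivative $w$. This proves the congruence for $s=1$. Now apply $\varphi^{s-1}$.
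\end{proof}

For a sequence $m$ of positive integers let $F_m=\prod_sE_s^{m_s}$. Because
\begin{equation}\label{eq:leibniz}
\nabla(fg)=f\nabla(g)+\nabla(f)\gamma(g),
\end{equation}
the operator $\nabla$ preserves the ideal $F_mA$. We define
\[ M(m,J)=F_mA/F_{m^J}A,\qquad G(m,J)=\operatorname{coker}\big(\nabla:M(m,J)\to M(m,J)\big). \]
We omit $J$ when it consists of all the indices of $m$.

\begin{lemma}\label{lem:rational}
Let $m$ have length $N$.
\begin{enumerate}
\item On $M(m,\{s\})[1/p]$ the operator $w^{-m_s}\gamma$ gives the regular representation of a cyclic group of order $p^{s-1}$.
\item The $\gamma$-invariants of $A[1/p]/F_m=\prod_sA[1/p]/E_s^{m_s}$ are $\bQ_p^N$.
\item $\nabla$ is injective on $M(m,J)$, and $G(m,J)$ has order $\prod_{s\in J}p^{s-1+\nu(m_s)}$.
\item $G(m,J)$ depends only on $J$ and the $m_s$ with $s\leq\max J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gamma}, $\gamma$ acts on $(E_s^a/E_s^{a+1})[1/p]$ as $w^a$ times the Galois action on $\cO_s[1/p]$. Part 1 follows from the normal basis theorem. Only $a=0$ contributes invariants, which gives part 2.

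By part 1, the determinant of $\gamma-1$ on $M(m,\{s\})$ is $\pm(w^{m_sp^{s-1}}-1)$. The norm of $\omega$ from $\cO_s$ has valuation $\nu(w-1)$. So the determinant of $\nabla$ has valuation $s-1+\nu(m_s)$, and part 3 follows.

If $s>\max J$, then \eqref{eq:leibniz} and $\nabla E_s\in E_sI_{s-1}A$ show that multiplication by $E_s$ commutes with $\nabla$ on the quotients in question. This gives part 4.
\end{proof}

We turn to the reduction modulo $p$. Let
\[ \Omega(a,D)=x^a\bF_p[[x]]/x^D\bF_p[[x]], \]
and call $D-a$ its length. With $x=y$ we have $M(m,J)/p=\Omega(D(m),D(m^J))$. The \emph{order} of a nonzero element of $\Omega(a,D)$ is its $x$-adic order. The next lemma is Sen's argument \cite{Se}.

\begin{lemma}\label{lem:sen}
Let $\tau$ be a continuous automorphism of $\bF_p[[x]]$, and let $\beta_j$ be the order of $\tau^{p^j}(x)/x-1$. Suppose that $0<\beta_0<\beta_1<\cdots$ are finite and that $\beta_{j+1}\equiv\beta_j$ modulo $p^{j+1}$. Put $\beta_\infty=\infty$, and let $0\leq c\leq\beta_0$. Then the kernel of $x^{-c}(\tau-1)$ on $\Omega(a,D)$ has a basis with one element of order $e$ for each $a\leq e<D$ such that
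\[ D-e\leq\beta_{\nu(e)}-c. \]
\end{lemma}

\begin{proof}
The element $x_e=x\,\tau(x)\cdots\tau^{e-1}(x)$ has order $e$, and $x_0=1$. For $e>0$,
\[ (\tau-1)x_e=x_e(\tau^e(x)/x-1) \]
has order $e+\beta_{\nu(e)}$. These orders are distinct. Indeed, if $e+\beta_{\nu(e)}=e'+\beta_{\nu(e')}$ with $\nu(e)<\nu(e')$, the congruences would make $e$ divisible by $p^{\nu(e)+1}$. So the kernel is spanned by those $x_e$ that map to zero.
\end{proof}

By Lemma \ref{lem:gamma}, this applies to $\gamma$ on $\bF_p[[y]]$, with $\beta_j=r(j+1)$ for $p$ odd and $\beta_j=2^{j+1}$ for $p=2$.

\begin{corollary}\label{cor:modp}
The kernel of $\nabla$ on $\Omega(a,D)$ has a basis with one element of order $D-a_j(D)$ for each $j\geq1$ such that $a_j(D)\leq D-a$.
\end{corollary}

\begin{proof}
Take $c=1$ for $p$ odd and $c=2$ for $p=2$. In both cases the condition on $e$ reads $D-e<r(\nu(e)+1)$. If $r(j)\leq D-e<r(j+1)$, it says that $p^j\mid e$.
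\end{proof}

The dimension of this kernel for $M(m,J)/p$ is the number of cyclic summands of $G(m,J)$. For $k=(k_1,\ldots,k_n)$ we have $D=\kappa+r(n)$ and length $r(n)$. So $G(k)$ has $n$ summands if $p^n\mid\kappa$ and $n-1$ otherwise, as in Theorem \ref{thm:known}.

\section{The lattices $W(m)$}\label{s:lattices}

The lattice $W(m)$ was defined with the variable $u$, but it can be computed in $A$. We compare the two inside Fontaine's ring $\Ainf=W(\cO_C^\flat)$, where $C$ is the completed algebraic closure of $\bQ_p$. Let $\xi$ generate the kernel of $\theta:\Ainf\to\cO_C$. Let $\varepsilon=(1,\zeta_p,\ldots)$ and $p^\flat=(p,p^{1/p},\ldots)$ be the usual elements of $\cO_C^\flat$.

Give $\bZ_p[[u]]$ the Frobenius $u\mapsto u^p$, and map it to $\Ainf$ by $u\mapsto[p^\flat]^p$. Map $A$ to $\Ainf$ by $z\mapsto[\varepsilon]$ for $p$ odd and by $z\mapsto\varphi^{-1}[\varepsilon]$ for $p=2$. Both maps commute with Frobenius, and both $u-p$ and $E_1$ map to generators of $(\varphi(\xi))$. We therefore also write $E_s$ for $u^{p^{s-1}}-p$ and for $\varphi^s(\xi)$, and use $F_m$ accordingly.

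Let $\Lambda$ be one of the three rings $\bZ_p[[u]]$, $A$, $\Ainf$. Then $\Lambda/F_m$ is $p$-torsion free, and $\bQ_p^N$ lies in $\Lambda[1/p]/F_m=\prod_s\Lambda[1/p]/E_s^{m_s}$.

\begin{lemma}\label{lem:independent}
For each of the three rings, $\bQ_p^N\cap(\Lambda/F_m)=W(m)$. An element of $W(m)/p$ has the same order in $\bF_p[[u]]/u^{D(m)}$ as in $\bF_p[[y]]/y^{D(m)}$.
\end{lemma}

\begin{proof}
For $\bZ_p[[u]]$ this is the definition, because $F_m$ is a distinguished polynomial. Modulo $p$, both $u$ and $y$ map to generators of the ideal $(\varphi(\xi))$ in the valuation ring $\cO_C^\flat$. So the two maps to $\Ainf/F_m$ are injective modulo $p$ and preserve orders. In particular they are injective with torsion free cokernel.
\end{proof}

\begin{proposition}\label{prop:lattice}
Let $m$ have length $N$, and suppose that $D(m)<r(N+1)$.
\begin{enumerate}
\item On $A/F_m$ the operator $\nabla$ has kernel $W(m)$ and torsion free cokernel.
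\item The matrix $\Res(m)$ is invertible, and $W(m)=\Res(m)^{-1}\bZ_p^N$.
\item If also $D(m^J)<r(N+1)$, then $W(m)/W(m^J)\cong G(m,J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $D=D(m)$. By Lemmas \ref{lem:rational} and \ref{lem:independent}, the kernel is $W(m)$, a direct summand of rank $N$. By Corollary \ref{cor:modp}, the kernel modulo $p$ has dimension at most $N$, since $a_{N+1}(D)>D$. It therefore equals $W(m)/p$, and the cokernel is torsion free. We also see that $W(m)/p$ has a basis with orders $D-a_j(D)$ for $1\leq j\leq N$.

For $f\in\bZ_p[u]/F_m$ and $a\geq1$, let $\rho_a(f)\in\bZ_p$ be the coefficient of $u^{-1}$ in the expansion of $u^{a-1}f/F_m$ at infinity. Modulo $p$ it is the coefficient of $u^{D-a}$ in $f$. Hence the functionals $\rho_{a_j(D)}$ pair with the above basis by an invertible triangular matrix. They therefore define an isomorphism $W(m)\to\bZ_p^N$. If $f$ represents $c\in W(m)$, the residue theorem gives $\rho_{a_j(D)}(f)=\sum_s\Res(m)_{js}c_s$. This proves part 2.

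For part 3, apply the snake lemma to $\nabla$ on
\[ 0\to M(m,J)\to A/F_{m^J}\to A/F_m\to0. \]
We get an exact sequence
\[ 0\to W(m^J)\to W(m)\to G(m,J)\to\operatorname{coker}(\nabla\text{ on }A/F_{m^J}). \]
The last map is zero, because its source is finite and its target is torsion free.
\end{proof}

\begin{example}
For $p=2$ one finds
\[ \Res(1,1)=\begin{pmatrix}1/2&-1/2\\2&-1\end{pmatrix},\qquad\Res(2,2)=\begin{pmatrix}-7/4&7/4\\-12&13\end{pmatrix}. \]
Thus $W(1,1)$ and $W(2,2)$ are given by $c_1\equiv c_2$ modulo $2$ and modulo $4$. Theorem \ref{thm:main} then says that $\TR^2_1(\bZ)\cong\bZ/2$.
\end{example}

\section{The Tate spectrum}\label{s:tate}

In this section all spectra are $p$-completed. Let $B^\bullet$ be the $p$-completed \v Cech nerve of $\bZ_p\to\cO_C$. Each $B=B^a$ is a $p$-torsion free quasiregular semiperfectoid $\cO_C$-algebra. Put $P(B)=\pi_0T(B)^{tS^1}$, and let $\bC(j)$ be the character of weight $j$. We use the following results.

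\begin{enumerate}
\item[(a)] \cite[\S\S 6--7]{BMS} We have $P(\cO_C)=\Ainf$. The groups $\pi_*T(B)$ are even and $p$-torsion free. The Tate spectral sequence gives $P(B)$ a complete filtration with graded pieces $\pi_{2j}T(B)$, $j\geq0$. The element $\xi$ induces injections $\pi_{2j}T(B)\to\pi_{2j+2}T(B)$ whose cokernels $\pi_{2j+2}\mathrm{HH}(B/\cO_C)$ are $p$-torsion free.

\item[(b)] \cite[Lemma 3.1]{Ri}, \cite[Theorem 1.9]{Su} The ideals $E_sP(B)$ do not depend on the map $\cO_C\to B$. Let $\alpha=\sum_{s=1}^N(m_s-m_{s+1})\bC(p^s)$, where $m_{N+1}=0$. Then $(S^{-\alpha}\sma T(B))^{tS^1}$ has even homotopy, and its $\pi_0$ is naturally the ideal $\cL_m(B)=F_mP(B)$. The Euler class of $\bC(p^n)$ gives a short exact sequence
\begin{multline*}
0\to\pi_*(S^{-\alpha-\bC(p^n)}\sma T(B))^{tS^1}\to\pi_*(S^{-\alpha}\sma T(B))^{tS^1}\\ \to\pi_*(S^{-\alpha}\sma T(B))^{tC_{p^n}}\to0.
\end{multline*}
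In degree $0$ the first map is the inclusion of $I_n\cL_m(B)$ in $\cL_m(B)$.

\item[(c)] \cite[Corollary 3.4 and Remark 3.5]{BMS} The functors $T(-)^{tC_{p^j}}$ satisfy descent along $\bZ_p\to\cO_C$. By induction over cells, so does $(S^{-\alpha}\sma T(-))^{tC_{p^n}}$.

\item[(d)] \cite[Remark 5.5.8]{BL} The cosimplicial group $\pi_{2j}T(B^\bullet)$, which computes the $j$'th Nygaard graded piece of the prismatic cohomology of $\bZ_p$, has no cohomology in degrees $\geq2$.
\end{enumerate}

By (a), the ring $P(B)$ is $p$-torsion free and $\xi$ is a nonzerodivisor on $P(B)/p$. Modulo $p$ the element $F_m$ is a unit times a power of $\xi$. So $P(B)/F_m$ is $p$-torsion free. The $E_s$ are pairwise comaximal after inverting $p$, and it follows that
\begin{equation}\label{eq:intersection}
\cL_m(B)=\bigcap_sE_s^{m_s}P(B).
\end{equation}
From now on $\cL_m$ denotes the cosimplicial group $\cL_m(B^\bullet)$.

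\begin{lemma}\label{lem:descent}
Let $i>d_0(\lambda)$, and let $m$ be any sequence beginning with $k_1,\ldots,k_n$. Then
\[ \TR^n_{2i-1-\lambda}(\bZ)_{(p)}\cong H^1(\cL_m/I_n\cL_m). \]
For $0\leq h\leq n$ and $J=\{n-h+1,\ldots,n\}$, the image of $V^h$ maps to zero in $H^1(\cL_m/\cL_{m^J})$.
\end{lemma}

\begin{proof}
Choose a representation $\mu$ with $\mu'=\lambda$. By the equivariant form \cite[Theorem 5.1]{AG} of Tsalidis' theorem \cite{Ts}, the map
\[ \hat\Gamma_n:\TR^n_{q-\lambda}(\bZ;\bZ/p)\to\pi_q\big((S^\mu\sma T(\bZ))^{tC_{p^n}};\bZ/p\big) \]
is an isomorphism for $q\geq2d_0(\lambda)$. So the $p$-complete fiber has no homotopy in degrees $\geq2d_0(\lambda)$, and $\hat\Gamma_n$ is a $p$-adic isomorphism in degree $2i-1$. It takes $V$ to the transfer.

Let $\alpha$ be as in (b). Then $\alpha$ and $i\bC(0)-\mu$ have $C_{p^s}$-fixed points of the same dimension $k_s$ for $1\leq s\leq n$. The power map $S^{\bC(p^{\nu(j)})}\to S^{\bC(j)}$ is equivariant and a $p$-adic equivalence. The group $C_{p^n}$ acts trivially on $\bC(p^s)$ for $s\geq n$. Smashing with $S^{\bC(1)}$ does not change Tate spectra. Hence
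\[ \TR^n_{2i-1-\lambda}(\bZ)_{(p)}\cong\pi_{-1}(S^{-\alpha}\sma T(\bZ_p))^{tC_{p^n}}, \]
compatibly with transfers from subgroups.

Each even homotopy group of $(S^{-\alpha}\sma T(B^\bullet))^{tS^1}$ has a complete filtration with graded pieces $\pi_{2j}T(B^\bullet)$, $j\geq0$. By (d) and successive approximation it has no cohomology in degrees $\geq2$. The same holds with $\alpha+\bC(p^n)$ in place of $\alpha$, and hence for the third term of the sequence in (b). The descent spectral sequence from (c) therefore collapses, which gives the isomorphism.

On $\pi_0$ the transfer is a $P(B)$-linear map $\cL_m/I_{n-h}\cL_m\to\cL_m/I_n\cL_m$. Its image is killed by $I_{n-h}$, so it lies in $\cL_{m^J}/I_n\cL_m$. This gives the last statement.
\end{proof}

\begin{lemma}\label{lem:boundary}
There is a homomorphism $\partial:W(m)\to H^1(\cL_m)$ such that, for every $J$, the composite to $H^1(\cL_m/\cL_{m^J})$ has kernel $W(m^J)$.
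\end{lemma}

\begin{proof}
Given $c\in W(m)$, choose $f\in\Ainf=P(B^0)$ with $f\equiv c_s$ modulo $E_s^{m_s}$ for all $s$. The two cofaces agree on constants, so $d^0f-d^1f$ lies in $\cL_m(B^1)$ by \eqref{eq:intersection}. It is a cocycle whose class $\partial c$ does not depend on $f$. If $c\in W(m^J)$, we can choose $f$ so that the cocycle lies in $\cL_{m^J}(B^1)$.

Conversely, suppose that $\partial c$ vanishes in $H^1(\cL_m/\cL_{m^J})$. After changing $f$ by an element of $\cL_m(B^0)$, we have $d^0f-d^1f\in\cL_{m^J}(B^1)$. An element $g$ of the absolute Galois group of $\bQ_p$ defines a ring map $(1,g):B^1\to\cO_C$. Applying it shows that $f$ is Galois invariant in $\Ainf/F_{m^J}$.

The map $\varphi^{-s}$ identifies $\Ainf[1/p]/E_s^a$ with $\Ainf[1/p]/\xi^a$. This ring is filtered by the Tate twists $C(j)$ for $0\leq j<a$, so its invariants are $\bQ_p$ by Tate's theorem \cite{Ta}. Thus $f$ defines an element of $\bQ_p^N\cap(\Ainf/F_{m^J})$. That element is $c$, because every $m_s$ is positive. By Lemma \ref{lem:independent}, $c\in W(m^J)$.
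\end{proof}

\begin{theorem}\label{thm:cokernel}
Let $i>d_0(\lambda)$, let $k=(k_1,\ldots,k_n)$, and let $m$ be as in Theorem \ref{thm:main}. Let $0\leq h\leq n$ and $J=\{n-h+1,\ldots,n\}$. Then the $p$-primary part of the cokernel of
\[ V^h:\TR^{n-h}_{2i-1-\lambda}(\bZ)\to\TR^n_{2i-1-\lambda}(\bZ) \]
is isomorphic to $W(m)/W(m^J)\cong G(k,J)$.
\end{theorem}

\begin{proof}
Let $m^+=m^{\{1,\ldots,n\}}$. Then $D(m^+)=\kappa+r(N)<r(N+1)$, so Proposition \ref{prop:lattice} applies to all the sequences that occur. Lemmas \ref{lem:descent} and \ref{lem:boundary} give an injection
\[ W(m)/W(m^+)\to\TR^n_{2i-1-\lambda}(\bZ)_{(p)}. \]
The two groups have the same order, by Proposition \ref{prop:lattice}, Lemma \ref{lem:rational} and Theorem \ref{thm:known}. So the map is an isomorphism.

By the same two lemmas, the image of $V^h$ lies in $W(m^J)/W(m^+)$. This subgroup has order $\prod_{s\leq n-h}p^{s-1+\nu(k_s)}$. By Theorem \ref{thm:known} the image of $V^h$ has that order too, so the two agree.
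\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $h=n$ in Theorem \ref{thm:cokernel}, and apply part 2 of Proposition \ref{prop:lattice} to $m$ and $m^J$.
\end{proof}

\section{The integer-graded $\TR$--groups of $\bZ$}\label{s:integer}

When $\lambda=0$, all the $k_s$ equal $i$, and $\sigma=w^{-i}\gamma$ has finite order on $M(k)$. This lets us compute modulo every power of $p$ from information modulo $p$. Put $\epsilon=\nu(w^i-1)$. Thus $\epsilon=v+1$ for $p$ odd and $\epsilon=v+2$ for $p=2$.

Let $X$ be a finitely generated free $\bZ_p$-module with an automorphism $\sigma$. We say that $X$ has \emph{type} $(n_1,\ldots,n_g)$ if
\[ X[1/p]\cong\bigoplus_s\bQ_p[\sigma]/(\sigma^{p^{n_s}}-1). \]
Let $\gamma=w^i\sigma$ and $H(X)=X/(\gamma-1)X$. Let $\tau_j(X)$ be the torsion subgroup of $X/(\sigma^{p^j}-1)X$. Its number of cyclic summands is
\begin{equation}\label{eq:torsion}
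\dim(X/p)^{\sigma^{p^j}}-\sum_sp^{\min(n_s,j)}.
\end{equation}
If $\tau_j(X)=0$, then every element of $X/p$ fixed by $\sigma^{p^j}$ lifts to a fixed element of $X$.

\begin{lemma}\label{lem:scalar}
Let $X$ have type $(n_1,\ldots,n_g)$, and write $H=H(X)$ and $\tau_j=\tau_j(X)$.
\begin{enumerate}
\item For $j\geq0$ we have $|H/p^{\epsilon+j}H|=|\tau_j/(\gamma-1)\tau_j|\cdot\prod_sp^{\epsilon+\min(n_s,j)}$.
\item If all $\tau_j$ vanish, then $H\cong\bigoplus_s\bZ/p^{\epsilon+n_s}$.
\item Suppose that all $\tau_j$ vanish, and let $\psi:H\to\bZ/p^f$ be a homomorphism with $f\geq1$. Suppose that $\psi$ takes the class of some $x\in X$ to a generator, where $x$ is fixed by $\sigma^{p^j}$ for $j=\max(f-\epsilon,0)$. If $\epsilon\leq f$, then $\ker\psi$ is obtained from $H$ by deleting a summand $\bZ/p^f$. If $\epsilon>f$, it is obtained by replacing a summand $\bZ/p^\epsilon$ by $\bZ/p^{\epsilon-f}$.
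\end{enumerate}
\end{lemma}

\begin{proof}
On $H$ the operator $\sigma^{p^j}-1$ acts as $w^{-ip^j}-1\sim p^{\epsilon+j}$. So $H/p^{\epsilon+j}H$ is the cokernel of $\gamma-1$ on $X/(\sigma^{p^j}-1)X$. On the torsion free quotient of that module, $\gamma-1$ is injective, and its determinant has valuation $\sum_s(\epsilon+\min(n_s,j))$. Part 1 follows from the snake lemma.

If $\tau_0=0$, then $H$ has $g$ generators by \eqref{eq:torsion}. Together with the orders in part 1, this determines $H$ and proves part 2.

For part 3, note that $\gamma^{p^j}x-x\sim p^{\epsilon+j}x$. So the class of $x$ is killed by $p^{\max(f,\epsilon)}$. If $\epsilon\leq f$, it splits $\psi$. Suppose $\epsilon>f$. The class is not in $pH$, and every summand of $H$ has order at least $p^\epsilon$. So it generates a direct summand $\bZ/p^\epsilon$. Subtracting multiples of it moves the generators of the other summands into $\ker\psi$ without changing their orders.
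\end{proof}

To evaluate \eqref{eq:torsion}, note that $\sigma\equiv\gamma$ modulo $p$. Let $\beta_0,\beta_1,\ldots$ be the numbers attached to $\gamma$ in Lemma \ref{lem:sen}, and apply that lemma to $\gamma^{p^j}$ with $c=0$. If $\Omega(a,D)$ has length $\beta_L$ and $0\leq j\leq L$, we get
\begin{equation}\label{eq:count}
\dim\Omega(a,D)^{\gamma^{p^j}}=\beta_j+\sum_{t=1}^{L-j}\frac{\beta_{j+t}-\beta_{j+t-1}}{p^t}.
\end{equation}
There is a fixed element of order $a$ if and only if $\nu(a)\geq L-j$.

\begin{proof}[Proof of Theorem \ref{thm:integer}]
By Theorem \ref{thm:cokernel} we must compute the cokernel $G$ of $\nabla$ on $M=I_n^iA/I_n^{i+1}A$. For $n=1$ it is cyclic of order $p^v$, as claimed. Assume $n\geq2$.

\emph{Case 1: $p$ is odd.} Take $X=M$, which has type $(0,1,\ldots,n-1)$. Then $G\cong yX/(\gamma-1)X$ is the kernel of
\[ H(X)\to X/yX\cong\bZ/p^n. \]
The module $X/p$ is $\Omega(ir(n),(i+1)r(n))$, of length $r(n)=\beta_{n-1}$. For $j\leq n-1$, formula \eqref{eq:count} gives $r(j+1)+(n-1-j)p^j$. This equals the sum in \eqref{eq:torsion}. So all $\tau_j(X)$ vanish, and
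\[ H(X)\cong\bigoplus_{s=1}^n\bZ/p^{v+s}. \]
Let $j=\max(n-1-v,0)$. Since $\nu(ir(n))=v$, there is an element of order $ir(n)$ in $X/p$ fixed by $\sigma^{p^j}$. A fixed lift generates $X/yX$. Part 3 of Lemma \ref{lem:scalar} with $f=n$ gives the result.

\emph{Reduction for $p=2$.} We have $\omega=\varphi(y)$, $E_1^2=\varphi(y+4)$ and $I_n=E_1\varphi(I_{n-1})$. The decomposition
\[ A=\varphi(A)\oplus E_1\varphi(A) \]
into even and odd parts for $z\mapsto-z$ is preserved by $\nabla$, and it induces a decomposition of $M$. Modulo $2$, the nonzero elements of the odd part have odd order. By the proof of Lemma \ref{lem:sen}, $\nabla$ preserves odd orders. So $\nabla$ is bijective on the odd part of $M$.

Under $\varphi$, the even part of $I_n^aA$ corresponds to the ideal
\[ Q_a=(y+4)^{\lceil a/2\rceil}I_{n-1}^aA. \]
Put $X=Q_i/Q_{i+1}$. Then $G\cong yX/(\gamma-1)X$ is the kernel of $H(X)\to X/yX$. Note that $\gamma(y+4)\equiv w^2(y+4)$ modulo $(y+4)^2$, because $y+4$ has a double zero at $z=-1$.

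\emph{Case 2: $p=2$ and $i$ is even.} Now $Q_{i+1}=(y+4)I_{n-1}Q_i$. So $X$ has type $(0,0,1,\ldots,n-2)$, and $X/yX\cong\bZ/2^{n+1}$. The module $X/2$ has length $2^{n-1}=\beta_{n-2}$ and starts in order $a=(2^n-1)i/2$.

For $j\leq n-2$, formula \eqref{eq:count} gives $(n-j)2^j$, which equals the sum in \eqref{eq:torsion}. So all $\tau_j(X)$ vanish, and
\[ H(X)\cong\bZ/2^{v+2}\oplus\bigoplus_{s=2}^n\bZ/2^{v+s}. \]
Since $\nu(a)=v-1$, some generator of $X$ over $A$ is fixed by $\sigma^{2^j}$ for $j=\max(n-1-v,0)$. Part 3 of Lemma \ref{lem:scalar} with $f=n+1$ gives the result.

\emph{Case 3: $p=2$ and $i$ is odd.} If $n=2$, then $G$ has order $2$. Assume $n\geq3$. Now $Q_{i+1}=I_{n-1}Q_i$. So $X$ has type $(0,1,\ldots,n-2)$, and $X/yX\cong\bZ/2^{n-1}$. The module $X/2$ has length $2^{n-1}-1$. Choose $\delta\in\{0,1\}$ so that $Y=y^\delta X$ satisfies $Y/2=\Omega(a,D)$ with $a$ even.

Let $0\leq j\leq n-3$. Formula \eqref{eq:count} applies to $\Omega(a-1,D)$, which has no fixed element of the odd order $a-1$. Hence $(Y/2)^{\sigma^{2^j}}$ has dimension $(n-j)2^j$. This is one more than the sum in \eqref{eq:torsion}, so $\tau_j(Y)$ is cyclic and nonzero.

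We claim that $\tau_j(Y)$ has order $2$. Let $\Psi=(z^{2^n}-1)/(z-1)\sim(z+1)I_{n-1}$, and put
\[ \tilde Y=y^\delta\Psi^i\bZ_2[[z-1]]\big/y^\delta\Psi^{i+1}\bZ_2[[z-1]]. \]
The ideal generated by $\Psi^b$ meets $A$ in $Q_b$. So inclusion and the trace $f(z)\mapsto f(z)+f(z^{-1})$ give $\gamma$-equivariant maps $Y\to\tilde Y\to Y$ with composite $2$.

As in Lemma \ref{lem:rational}, $\sigma$ acts on $\tilde Y[1/2]$ as it does on $\prod_{s=1}^n\bQ_2(\zeta_{2^s})$ through the Galois group. So the type of $\tilde Y$ consists of one $0$ and two copies of $(0,\ldots,n-2)$. For $\gamma$ acting on $\bF_2[[z-1]]$ we have $\beta_j=2^{j+2}-1$, and $\tilde Y/2$ has length $\beta_{n-2}$. Both \eqref{eq:count} and the sum in \eqref{eq:torsion} equal $(n-j)2^{j+1}-1$. So $\tau_j(\tilde Y)=0$, and the claim follows.

It follows that $H=H(Y)$ has $n$ cyclic summands. By part 1 of Lemma \ref{lem:scalar},
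\[ \log_2|H/2^tH|=\begin{cases}1+\sum_{s=2}^n\min(s,t)&\text{if $2\leq t\leq n-1$,}\\ \sum_{s=2}^ns&\text{if $t\geq n$.}\end{cases} \]
These numbers force
\[ H\cong\bZ/2^{n-1}\oplus\bigoplus_{s=1}^{n-1}\bZ/2^s. \]
The snake lemma gives an exact sequence
\[ 0\to X/yX\to H(yX)\to H(X)\to X/yX\to0, \]
in which the middle map has image $G$. So $G$ is either the kernel of a surjection $H\to\bZ/2^{n-1}$ or the cokernel of an injection $\bZ/2^{n-1}\to H$. Since $2^{n-1}H=0$, either map splits. Hence $G\cong\bigoplus_{s=1}^{n-1}\bZ/2^s$.
\end{proof}

\section{The $\TR$ groups in degree $q-\lambda$}\label{s:lambda}

For general $\lambda$ we compare $k=(k_1,\ldots,k_n)$ with $k'=(k_1,\ldots,k_{n-1})$. As before $\kappa=D(k)$. We first record an eigenvector.

\begin{lemma}\label{lem:eigen}
Let $c=(-\kappa\bmod p^{n-1})$. The free $\cO_n$-module $M(k,\{n\})$ of rank one contains an element $\eta$ which is $y^c$ times a generator and satisfies $\gamma\eta=w^{k_n}\eta$. In particular $\eta$ is not divisible by $p$.
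\end{lemma}

\begin{proof}
The module is $F_{k'}\cO_n\cdot E_n^{k_n}$. In $\cO_n$ the element $F_{k'}$ has valuation $D(k')\equiv\kappa$ modulo $p^{n-1}$, and $p$ has valuation $p^{n-1}$. By Lemma \ref{lem:gamma} we may take $\eta=p^aE_n^{k_n}$ with $a=\lceil D(k')/p^{n-1}\rceil$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $p$ be odd and $n\geq2$. Suppose that $\bar\kappa=(\kappa\bmod p^{n-1})$ is nonzero, and that either $p\nmid k_n$ or
\[ r(n-1)\leq\bar\kappa<p^{n-1}-r(n-1). \]
Then $G(k)$ has $n-1$ cyclic summands, and
\[ pG(k)\cong G(k')\oplus\bZ/p^{\nu(k_n)}. \]
\end{proposition}

\begin{proof}
Write $M=M(k)$ and $G=G(k)$. The number of summands follows from Corollary \ref{cor:modp}. Then Lemma \ref{lem:rational} gives $|pG|=p^{\nu(k_n)}|G(k')|$.

Suppose first that $\bar\kappa<r(n-1)$, so that $p\nmid k_n$. With $D=\kappa+r(n)$ we have
\[ a_{n-1}(D)=r(n-1)+\bar\kappa\leq p^{n-1}. \]
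By Corollary \ref{cor:modp}, the kernel of $\nabla$ on $M/p$ lies in the image of $I_{n-1}M$. This kernel is naturally the $p$-torsion subgroup $G[p]$. So the surjection $G\to G(k')$ induced by $M\to M/I_{n-1}M$ factors through $G/G[p]\cong pG$. By comparing orders we get $pG\cong G(k')$.

Now suppose that $\bar\kappa\geq r(n-1)$. The submodule $E_nM$ gives an exact sequence
\[ 0\to G(k')\to G\to G(k,\{n\})\to0. \]
Since $a_{n-1}(\kappa+p^{n-1})=\bar\kappa\leq p^{n-1}$, the quotient has $n-1$ summands, as many as $G$. Hence $G(k')\subset pG$. If $p\nmid k_n$, the orders agree and we are done.

Otherwise apply Lemma \ref{lem:eigen} to $I_{n-1}M$, whose sequence is $(k_1+1,\ldots,k_{n-1}+1,k_n)$. We get an eigenvector $\eta$ with
\[ c=p^{n-1}-\bar\kappa-r(n-1)\geq1. \]
Thus $\eta=y\eta_1$ with $\eta_1\in M$, and $\nabla\eta=(w^{k_n}-1)\eta_1$. So the subgroup $Z\subset G$ generated by $\eta_1$ is killed by $p^{1+\nu(k_n)}$.

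In $M/p$ the order of $\eta$ is $\kappa+p^{n-1}-\bar\kappa$, which is less than $\kappa+p^{n-1}$. So $\eta$ is not divisible by $p$ in $M/E_nM$. As $\nabla$ is injective on $M/E_nM$, the image of $\eta_1$ in $G(k,\{n\})$ has order exactly $p^{1+\nu(k_n)}$. Therefore $Z$ has this order and meets $G(k')$ trivially. Comparing orders gives $pG=G(k')\oplus pZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The group is $G(k)$, by Theorem \ref{thm:cokernel}. For $n=1$ it is zero. The hypotheses on $k$ pass to $k'$, and $\bar\kappa\neq0$ because $p\nmid k_1$. A finite abelian $p$-group $G$ is determined by $pG$ and its number of cyclic summands. So the formula follows from Proposition \ref{prop:step} by induction on $n$.
\end{proof}

\begin{example}\label{ex:digits}
Let $p$ be odd and $n=3$. Consider the sequences $(1,1,p)$ and $(p+1,2p-1,2p)$. Both are non-decreasing, so both come from representations. In both, the entries have valuations $0,0,1$ and all partial sums of $\kappa$ are units.

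For the first sequence, Theorem \ref{thm:generic} gives $\bZ/p^2\oplus\bZ/p^2$. For the second we have $\kappa\equiv1$ modulo $p^2$. By Corollary \ref{cor:modp}, the quotient $G(k,\{3\})$ is then cyclic, and it has order $p^3$. Since $G(k)$ has order $p^4$ and two summands, it is $\bZ/p\oplus\bZ/p^3$.
\end{example}

\section{The $K$--groups of truncated polynomial algebras}\label{s:K}

Fix $e,i\geq1$, and write $e=p^he'$ with $p\nmid e'$. For each positive integer $b\leq ei$ prime to $p$, define $n=n(b)$ by $bp^{n-1}\leq ei<bp^n$. Let $k(b)$ be the sequence of positive integers
\[ k_s=i-\Big\lfloor\frac{bp^{n-s}-1}{e}\Big\rfloor,\qquad1\leq s\leq n. \]
Let $J_b=\{1,\ldots,n\}$ if $e'\nmid b$, and let $J_b=\{1\leq s\leq n : s>n-h\}$ if $e'\mid b$. Extend $k(b)$ by $1$'s to a sequence $m(b)$ as in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:K}
For every prime $p$,
\[ K_{2i}(\bZ[x]/(x^e),(x))_{(p)}\cong\bigoplus_bW(m(b))/W(m(b)^{J_b}). \]
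The summand indexed by $b$ is $G(k(b),J_b)$, and it is the cokernel of the matrix $\Res(m(b))\Res(m(b)^{J_b})^{-1}$.
\end{theorem}

\begin{proof}
We use the long exact sequence of Hesselholt and Madsen \cite{HM} in the form given in the introduction of \cite{AGH}, together with its $p$-typical decomposition \cite[Proposition 2.1 and (2.2)]{AGH}. Since $V$ is injective, these identify the left hand side with a sum over the positive integers $b$ prime to $p$.

The term indexed by $b$ is as follows. Take $n'$ large, and take $\lambda$ with $d_{s-1}(\lambda)=\lfloor(bp^{n'-s}-1)/e\rfloor$ for $1\leq s\leq n'$. The term is $\TR^{n'}_{2i-1-\lambda}(\bZ)_{(p)}$ if $e'\nmid b$, and it is the quotient of this group by the image of $V^h$ if $e'\mid b$.

We have $d_{s-1}(\lambda)\geq i$ exactly when $bp^{n'-s}>ei$. The isomorphisms \eqref{eq:R} commute with $V$. They show that the term vanishes for $b>ei$, and that otherwise we may take $n'=n(b)$. Now apply Theorem \ref{thm:cokernel} and Proposition \ref{prop:lattice}.
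\end{proof}

For the dual numbers at $p=2$, each $J_b$ has one element and we can list the summands.

\begin{corollary}\label{cor:dual}
For odd $b\leq2i$, define $n$ by $2^{n-1}b\leq2i<2^nb$, and put
\[ v=\nu_2\big(i-\tfrac{b-1}{2}\big). \]
If $n\geq2$, put $c=\big(i+1+(n-1)2^{n-2}\big)\bmod2^{n-1}$. Then the $2$-primary part of $K_{2i}(\bZ[x]/(x^2),(x))$ is the direct sum over $b$ of the groups
\[ \begin{cases}
\bZ/2^v&\text{if $n=1$,}\\
\bZ/2^{v+1}\oplus(\bZ/2)^{n-2}&\text{if $n\geq2$ and $c\leq1$,}\\
\bZ/2^{v+2}\oplus(\bZ/2)^{n-3}&\text{if $n\geq2$ and $c\geq2$.}
\end{cases} \]
\end{corollary}

\begin{proof}
The summand is $G=G(k,\{n\})$, where $k_n=i-(b-1)/2$ and $k_s=i+1-2^{n-s-1}b$ for $s<n$. It has order $2^{n-1+v}$, and it is cyclic if $n=1$.

Let $n\geq2$. Summing the $k_s2^{s-1}$ gives $-\kappa\equiv c$ modulo $2^{n-1}$. By Corollary \ref{cor:modp}, $G$ has $n-1$ summands if $c\leq1$ and $n-2$ summands otherwise.

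Let $\eta$ be as in Lemma \ref{lem:eigen}. In $\cO_n$ the element $\omega$ has valuation $2$, and the element $2$ has valuation at least $2$. So we can write $\eta=\omega\eta_1$ if $c\geq2$, and $2\eta=\omega\eta_1$ if $c\leq1$. Then $\nabla\eta\sim2^{v+2}\eta_1$ in the first case and $\nabla\eta\sim2^{v+1}\eta_1$ in the second. Since $\nabla$ is injective and $\eta$ is not divisible by $2$, the class of $\eta_1$ has order exactly $2^{v+2}$ or $2^{v+1}$, respectively. Given the order of $G$ and its number of summands, all other summands have order $2$.
\end{proof}

For $i=1,2,3,4$ the corollary gives
\[ \bZ/2,\qquad\bZ/8,\qquad\bZ/4\oplus(\bZ/2)^2,\qquad\bZ/8\oplus(\bZ/2)^4; \]
compare the low degree calculations in \cite[\S 4]{AGH}.

\end{document}
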